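\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\begin{document}
\title{Critical Points of Semiconformal Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Up to an additive constant, a non-constant holomorphic function is locally a
power of a coordinate. We show that the same is true of $f+ig$ whenever $f$ and
$g$ are smooth conjugate functions on a Riemannian $3$-manifold. In particular,
such a pair has no isolated critical points, which answers a question of Baird
and Eastwood. In all dimensions, we show that a non-constant smooth
semiconformal mapping whose target has dimension at least two is open and has
finite order at every point. We classify the singularities of those with
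one-dimensional fibres. Neither harmonicity nor analyticity is assumed.
\end{abstract}
\maketitle

\section{Introduction}
A smooth mapping $\phi:(M^m,\gamma)\to(N^n,h)$ between Riemannian manifolds is
called semiconformal, or horizontally weakly conformal, if
\begin{equation}\label{definition}
\gamma^{ij}\,\partial_i\phi^a\,\partial_j\phi^b=\lambda^2h^{ab}
\end{equation}
for some function $\lambda\geq0$, its dilation. Where $\lambda>0$, the
differential carries the horizontal space $(\ker d\phi)^\perp$ conformally onto
the tangent space of~$N$. The remaining points, where $d\phi=0$, are the
critical points. When $N=\C$ and $\phi=f+ig$, the equation says that
$\nabla f$ and $\nabla g$ are orthogonal and of equal length, and $f$ and $g$
are then called conjugate. What does a semiconformal mapping look like near a
critical point? Between surfaces it is holomorphic or antiholomorphic, so the
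answer is $z\mapsto z^k$. The next case is $m=3$ and $n=2$. Here Baird and
Eastwood~\cite{conjugate} found the differential conditions under which $f$ has
a conjugate, working away from its critical points. They left open the
structure of the singularities, which is also the subject of~\cite{rims}, and
in particular the question whether a smooth conjugate pair can have an isolated
critical point~\cite[\S6.1]{conjugate}.

A good deal is known if $\phi$ is also harmonic, that is to say, a harmonic
morphism. Elliptic unique continuation then shows that a non-constant $\phi$
has a non-constant Taylor series at each point, and Fuglede~\cite{fuglede}
proved that $\phi$ is open. The singularities of harmonic morphisms with
one-dimensional fibres are described in~\cite{baird,seifert}. For general
semiconformal mappings, the theory of critical points has had to assume that
they are of finite order~\cite{criterion}, \cite[Chapters 4 and~5]{book}. As
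far as we know, it has remained undecided for $m>n$ whether this assumption can
fail and whether such mappings need be open.

The following example shows the difficulty. Let $\delta(x_1,x_2)$ be the signed
distance from a smooth plane curve. Near the curve,
$$\phi=\big(\delta(x_1,x_2)+ix_3\big)^k$$
is semiconformal on $\R^3$ and, for $k\geq2$, the curve is its critical set.
Thus, solutions of (\ref{definition}) need not be analytic even for the flat
metric, and two different solutions may agree on an open set. Isolated critical
points do occur in four variables, as for $(z,w)\mapsto zw$ and for the Hopf
polynomial
\begin{equation}\label{hopf}
H:\C^2\to\R\oplus\C,\qquad H(z,w)=(|z|^2-|w|^2,\,2z\bar w).
\end{equation}

Throughout, manifolds are connected and without boundary, metrics and mappings
are~$C^\infty$, and $n\geq2$ (when $n=1$, every function is semiconformal). The
\emph{order} of $\phi$ at $p$ is the least $k\geq1$ for which some $k$th partial
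derivative is non-zero at~$p$, and is infinite if there is no such~$k$. The
term of degree $k$ in the Taylor series is the \emph{symbol} of $\phi$ at~$p$.
The lowest order terms of (\ref{definition}) show that it is a semiconformal
polynomial $T_pM\to T_{\phi(p)}N$. We write $f_i$ and $f_{ij}$ for covariant
derivatives, summing over repeated indices. For a $2$-plane $\Pi$ in a tangent
space, $K(\Pi)$ is the sectional curvature and $\tr_\Pi\nabla^2f$ is the trace
of the Hessian restricted to~$\Pi$.

In \S\ref{sec:max} we prove that \emph{a non-constant semiconformal mapping has
finite order at every point}, whatever the dimensions and the metrics
(Theorem~\ref{finite}). We start from the identity used in \cite{conjugate} to
determine conjugate directions, and read it as a Laplace equation along a field
of $2$-planes. We have no control over these planes, except that they contain
the gradient. This is enough for a comparison with radial functions.

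In \S\ref{sec:schwarz} we establish a Schwarz lemma and deduce that \emph{a
non-constant semiconformal mapping is open} (Theorem~\ref{open}). It also
follows that a non-constant semiconformal mapping $\R^m\to S^n$ omits at most
two points (Theorem~\ref{picard}). This includes, for smooth mappings, the
Liouville theorem asked for by Gromov (see~\cite{zorich1}).
Zorich~\cite{zorich1} has given arguments for the Liouville theorem in a wider,
quasiconformal setting, written for submersions $\R^3\to\R^2$. In
\cite{zorich2} he deduces from it a Picard theorem for $n=2$ and raises the
question of larger~$n$. Our proof is independent of those arguments.

In \S\ref{sec:critical} and \S\ref{sec:normal} we settle the problem of Baird
and Eastwood. \emph{A non-constant semiconformal mapping from a $3$-manifold to
a surface is locally of the form
$$\phi=\psi^k,$$
where $\psi$ is a smooth complex-valued semiconformal submersion}
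(Theorem~\ref{three}). Its critical set is therefore a smooth curve or empty.
Moreover, a closed $3$-manifold carrying such a mapping must be Seifert fibred
(Corollary~\ref{seifertcor}).

In \S\ref{sec:higher} we complete the classification for $m=n+1$. \emph{In
suitable smooth coordinates, the only singularities are $(z,t)\mapsto z^k$ and
the Hopf polynomial} (Theorem~\ref{classification}). The facts that we need
about semiconformal polynomials are all known, and are collected in
Appendix~\ref{polynomials}.

\section{A maximum principle}\label{sec:max}
\begin{thm}\label{finite}
A non-constant semiconformal mapping $\phi:M^m\to N^n$ with $n\geq2$ has finite
order at every point. In particular, it is not constant on any non-empty open
set.
\end{thm}
The proof rests on the following identity. For $N=\R^2$ it amounts to the
second order equation for conjugate directions in~\cite[\S2]{conjugate}.
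\begin{lemma}\label{planes}
Let $x$ be a regular point of a semiconformal mapping $\phi$, let $F$ be a
smooth function near $\phi(x)$ with $\nabla F\neq0$, and set $u=F\circ\phi$. If
$\Pi\subset T_xM$ is a horizontal $2$-plane containing $\nabla u$, then
$d\phi(\Pi)$ contains $\nabla F$ and
$$\tr_\Pi\nabla^2u=\lambda^2\tr_{d\phi(\Pi)}\nabla^2F.$$
\end{lemma}
\begin{proof}
By (\ref{definition}) we have $d\phi(\nabla u)=\lambda^2\nabla F$, which gives
the first assertion. Choose normal coordinates $y^a$ at $\phi(x)$ whose first
axis is along $\nabla F$ and whose first two axes span $d\phi(\Pi)$. Put
$f=y^1\circ\phi$ and $g=y^2\circ\phi$. Since $h^{ab}=\delta^{ab}+O(|y|^2)$, the
functions $f^ig_i$ and $f^if_i-g^ig_i$ vanish at $x$ together with their first
derivatives. Hence, at~$x$,
$$f_{ij}g^j+g_{ij}f^j=0\quad\mbox{and}\quad f_{ij}f^j=g_{ij}g^j,$$
and so
$$f_{ij}f^if^j=g_{ij}f^ig^j=-f_{ij}g^ig^j.$$
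As $\nabla f/\lambda$ and $\nabla g/\lambda$ form an orthonormal basis
of~$\Pi$, this says that $\tr_\Pi\nabla^2f=0$. It remains to take the trace
over $\Pi$ of the chain rule, which at $x$ reads
$\nabla^2u=(\partial F/\partial y^1)\nabla^2f+\nabla^2F(d\phi,d\phi)$.
\end{proof}

We shall also use a standard property of the distance $r$ from a point. Its
Hessian annihilates $\nabla r$ and equals $1/r+O(r)$ on unit vectors orthogonal
to $\nabla r$. Consequently, for any function $w(r)$,
\begin{equation}\label{radial}
\tr_\Pi\nabla^2w=w''+\Big(\frac1r+O(r)\Big)w'
\qquad\mbox{whenever }\nabla r\in\Pi.
\end{equation}
The error term is uniform in $\Pi$ and locally uniform in the centre.

\begin{proof}[Proof of Theorem~\ref{finite}]
Fix $p\in M$. Let $r$ be the distance from $p$, let $s$ be the distance from
$\phi(p)$, and put $\tau=\log r-r$. On planes containing the respective radial
directions, (\ref{radial}) gives
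$$\tr_{\Pi'}\nabla^2\log s=O(1)\quad\mbox{and}\quad
\tr_\Pi\nabla^2\tau=-\frac1r+O(1).$$
Also, $\lambda$ is bounded near~$p$. We may therefore choose $C>0$, and then
$R\in(0,1)$, so that at all points with $0<r\leq R$ and $\phi\neq\phi(p)$, both
distance functions are smooth and
\begin{equation}\label{barrier}
\lambda^2\tr_{\Pi'}\nabla^2\log s\geq-C\quad\mbox{and}\quad
\tr_\Pi\nabla^2\tau<-C
\end{equation}
for all such planes. We take $R$ less than the injectivity radius at~$p$.

Let $u=\log(s\circ\phi)$ and $A\geq1$. We claim that $u-A\tau$ has no local
maximum in the open set where $0<r<R$ and $\phi\neq\phi(p)$. At such a maximum
we would have
$$\nabla u=A(1/r-1)\nabla r\neq0.$$
The point would thus be regular and $\nabla r$ would be horizontal. As
$n\geq2$, there is a horizontal $2$-plane $\Pi$ containing it. Then
Lemma~\ref{planes} and (\ref{barrier}) yield the contradiction
$$-C\leq\tr_\Pi\nabla^2u\leq A\tr_\Pi\nabla^2\tau<-C.$$

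Write $\mu(r)$ for the maximum of $s\circ\phi$ on the sphere of radius $r$
about~$p$. By the claim, the continuous function $(s\circ\phi)e^{-A\tau}$
attains its maximum over any annulus $\epsilon\leq r\leq R$ on the boundary.
That is,
\begin{equation}\label{spheres}
\mu(r)e^{-A\tau(r)}\leq
\max\big\{\mu(\epsilon)e^{-A\tau(\epsilon)},\ \mu(R)e^{-A\tau(R)}\big\}
\end{equation}
for $0<\epsilon<r<R$ and all $A\geq1$. Note that $R$ does not depend on~$A$.

Now suppose that $\phi$ has infinite order at~$p$. Then
$\mu(\epsilon)\epsilon^{-A}\to0$ as $\epsilon\to0$, for every~$A$, so
(\ref{spheres}) gives
$$\mu(r)\leq\mu(R)\,e^{-A(\tau(R)-\tau(r))}.$$
Since $\tau$ is strictly increasing on $(0,1)$, letting $A\to\infty$ shows that
$\mu(r)=0$ for all $r<R$. Thus, $\phi$ is constant near~$p$. The set of points
of infinite order is therefore open. It is also closed, so it is empty unless
$\phi$ is constant.
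\end{proof}

Inequality (\ref{spheres}) is a version of Hadamard's three circles theorem.
The way in which the barrier dictates the direction of the gradient is familiar
from comparison with cones for the infinity Laplacian~\cite{ceg}.

\begin{cor}\label{orderbound}
The order $k$ of a non-constant semiconformal mapping $M^m\to N^n$ at any point
satisfies $k(n-2)\leq m-2$. In particular, there are no critical points if
$m<2n-2$.
\end{cor}
\begin{proof}
By Theorem~\ref{finite} there is a symbol at each point. Apply to it the
theorem of Ababou, Baird, and Brossard (Theorem~\ref{abbthm}).
\end{proof}

\section{A Schwarz lemma}\label{sec:schwarz}
Away from its critical points, $\phi$ is a Riemannian submersion for the metric
$\lambda^2\gamma$. By O'Neill's formula~\cite{oneill}, the curvature of a
horizontal plane in this metric is at most the curvature of its image. This is
a familiar device in the study of harmonic morphisms
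(see~\cite[Chapter~11]{book}), and we shall combine it with the method of
Ahlfors~\cite{ahlfors}. Recall that if a metric is multiplied by $\rho^{-2}$,
then its sectional curvature becomes
\begin{equation}\label{conformal}
\rho^2K(\Pi)+\rho\tr_\Pi\nabla^2\rho-\|\nabla\rho\|^2.
\end{equation}

Let $B\subset M$ be a geodesic ball whose radius $R$ is less than the
injectivity radius at its centre, and let $\eta=(R^2-r^2)/2R$. By
(\ref{conformal}), there is an $a>0$ such that the metric $\eta^{-2}\gamma$ on
$B$ has curvature at least~$-a^2$. For a Euclidean ball this is the hyperbolic
metric and we may take $a=1$.
\begin{lemma}\label{schwarz}
Suppose that each tangent space of $N$ contains at least one $2$-plane of
curvature at most~$-1$. Then any semiconformal mapping from a neighbourhood of
$\overline B$ to $N$ satisfies $\eta\lambda\leq a$ on~$B$.
\end{lemma}
\begin{proof}
The continuous function $\eta\lambda$ vanishes on $\partial B$. Unless it is
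identically zero, it has a positive maximum at some $x\in B$. Near $x$ we have
$\lambda^2\gamma=\rho^{-2}(\eta^{-2}\gamma)$, where $\rho=1/(\eta\lambda)$ has a
minimum at~$x$. By (\ref{conformal}), every sectional curvature of
$\lambda^2\gamma$ at $x$ is at least $-\rho^2a^2$. By O'Neill's formula, one of
them is at most~$-1$. Hence $\rho(x)a\geq1$.
\end{proof}

\begin{thm}\label{open}
A non-constant semiconformal mapping $\phi:M^m\to N^n$ with $n\geq2$ is open.
\end{thm}
\begin{proof}
Let $p\in M$. For $q$ near $\phi(p)$, let $s$ be the distance from $q$ and put
$L=\log(1/s)$ and $\rho=2sL$. By (\ref{radial}) and (\ref{conformal}), the
curvature of $\rho^{-2}h$ on a plane containing $\nabla s$ is
$$4L(L-2)-4(L-1)^2+O(s^2L^2)=-4+O(s^2L^2).$$
So there is an $s_0\in(0,1)$, independent of $q$, such that the punctured ball
$0<s<s_0$ with this metric satisfies the hypothesis of Lemma~\ref{schwarz}.

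Suppose that $\phi$ is not open at~$p$. Then there is a small ball $B$ centred
at $p$, with $\phi(\overline B)$ within distance $s_0/2$ of $\phi(p)$, and a
sequence $q_\nu\to\phi(p)$ of points outside $\phi(\overline B)$. For large
$\nu$, regard $\phi$ as a mapping into the punctured ball about~$q_\nu$. Its
dilation is then $\lambda/\rho$, so Lemma~\ref{schwarz} shows that
$$v_\nu=\log\log\frac1{\operatorname{dist}(q_\nu,\phi)}
\quad\mbox{satisfies}\quad
\|\nabla v_\nu\|=\frac{2\lambda}{\rho}\leq\frac{2a}\eta\quad\mbox{on }B.$$
This bound is independent of $\nu$, and $v_\nu(p)\to\infty$. Therefore
$v_\nu(x)\to\infty$ for each $x\in B$, which means that $\phi(x)=\phi(p)$. This
contradicts Theorem~\ref{finite}.
\end{proof}

\begin{thm}\label{picard}
A semiconformal mapping $\R^m\to S^n$ with $n\geq2$ that omits three points is
constant. In particular, a bounded semiconformal mapping $\R^m\to\R^n$ is
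constant.
\end{thm}
\begin{proof}
After a M\"obius transformation, the mapping takes its values in
$N=\R^n\setminus\{0,e_1\}$. Let $\kappa(w)|dw|^2$ be the complete metric of
curvature $-1$ on $\C\setminus\{0,1\}$. The function $\kappa$ is real-analytic
and even in $\operatorname{Im}w$. Writing $y=(y_1,y')\in\R\times\R^{n-1}$, we
therefore obtain a smooth conformal metric $\kappa(y_1+i|y'|)|dy|^2$ on~$N$.
Each plane containing the $y_1$-axis is the fixed set of an isometry, so is
totally geodesic, and it has curvature~$-1$. These planes cover~$N$.
Lemma~\ref{schwarz}, applied to a Euclidean ball of radius $R$, gives
$\lambda\leq2/R$ at its centre. Now let $R\to\infty$.
\end{proof}

\section{The critical set: the three-dimensional case}\label{sec:critical}
In this section and the next, $\phi:M^3\to N^2$ is non-constant and
semiconformal, and $p$ is a critical point. By Theorem~\ref{finite}, the order
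$k\geq2$ at $p$ is finite. Using an isothermal coordinate centred at $\phi(p)$,
we regard $\phi$ as a complex-valued function with $\phi(p)=0$ and
\begin{equation}\label{null}
\gamma^{ij}\phi_i\phi_j=0.
\end{equation}
According to Lemma~\ref{polythree}, the symbol at any point is a power of a
null linear form. The real and imaginary parts of such a form are orthogonal
and of equal length. Hence, after multiplying $\phi$ by a constant, we may
choose coordinates $x=(z,t)\in\C\times\R$ centred at $p$ so that
\begin{equation}\label{leading}
\gamma_{ij}(0)=\delta_{ij}\quad\mbox{and}\quad\phi=z^k+O(|x|^{k+1}).
\end{equation}

\begin{thm}\label{curve}
Near $p$, the critical set of $\phi$ is a smooth curve through~$p$. At every
point of this curve, $\phi$ vanishes and has order~$k$.
\end{thm}

Close to the $t$-axis, the error in (\ref{leading}) may be much larger than the
leading term. Our first task is to show that the leading term nevertheless
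controls the direction of~$d\phi$.
\begin{lemma}\label{direction}
On some neighbourhood of the origin,
\begin{equation}\label{cone}
|\phi_{\bar z}|+|\phi_t|\leq\tfrac12|\phi_z|.
\end{equation}
\end{lemma}
\begin{proof}
If not, then (\ref{cone}) fails along a sequence $x_\nu\to0$, necessarily of
regular points. For $1\leq j\leq k$, let $T_{\nu,j}$ be the homogeneous term of
degree $j$ in the Taylor series of $\phi$ at $x_\nu$, and let $a_{\nu,j}$ be
its supremum norm on the unit ball. Then $a_{\nu,1}>0$, whilst
$$T_{\nu,k}\to z^k\quad\mbox{and}\quad a_{\nu,j}\to0\mbox{ for }j<k.$$
Put $\mu_\nu(r)=\max_ja_{\nu,j}r^j$. For large $\nu$, the function
$\log\mu_\nu$ is convex and piecewise linear in $\log r$, with slopes
$$1=j_0<j_1<\cdots<j_l=k.$$
Passing to a subsequence, we may suppose that these slopes are independent of
$\nu$ and that each $T_{\nu,j_i}/a_{\nu,j_i}$ converges to a homogeneous
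polynomial $Q_i$ of norm one. In particular, $Q_l=z^k$.

Fix $i$ with $1\leq i\leq l$, and let $r_\nu$ be the radius at which the slope
changes from $j_{i-1}$ to~$j_i$. Since
$a_{\nu,k}r_\nu^k\leq a_{\nu,j_{i-1}}r_\nu^{j_{i-1}}$ and $j_{i-1}<k$, we have
$r_\nu\to0$. Since $\mu_\nu(r_\nu)\geq a_{\nu,k}r_\nu^k$, Taylor's theorem gives
$$\frac{\phi(x_\nu+r_\nu y)-\phi(x_\nu)}{\mu_\nu(r_\nu)}
=\sum_{j=1}^k\frac{r_\nu^j\,T_{\nu,j}(y)}{\mu_\nu(r_\nu)}+O(r_\nu)$$
in the $C^1$ norm on $|y|\leq1$. Each term of the sum has norm at most one. A
subsequence therefore converges in $C^1$ to a polynomial $P$, whose homogeneous
parts of degrees $j_{i-1}$ and $j_i$ are $Q_{i-1}$ and~$Q_i$. Passing to the
limit in (\ref{null}), we see that $P$ is semiconformal for the Euclidean
metric. By Lemma~\ref{polythree}, it is a polynomial in a single linear form.
Thus, $Q_{i-1}$ and $Q_i$ are non-zero multiples of powers of the same linear
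form.

Descending from $Q_l=z^k$, we conclude that $Q_0$ is a non-zero multiple
of~$z$. But $Q_0$ is the limit of $d\phi(x_\nu)/a_{\nu,1}$, so (\ref{cone})
holds at $x_\nu$ for large~$\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
We work in a cylinder $D\times I$ on which (\ref{cone}) holds, where $D$ is a
closed disc and $I$ an interval, both centred at zero. By (\ref{leading}), we
may choose $D$ so small that $\phi$ and $\phi_z$ vanish in $D\times\{0\}$ only
at the origin and have winding numbers $k$ and $k-1$, respectively, around
$\partial D$. We then choose $I$ so small that neither function vanishes on
$\partial D\times I$. The winding numbers are thus the same on every slice
$D\times\{t\}$. Since
$$\partial_z^{k-1}\phi=k!\,z+O(|x|^2),$$
the implicit function theorem allows us to arrange also that the zero set of
$\partial_z^{k-1}\phi$ in $D\times I$ is a smooth graph
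$\Gamma=\{(\zeta(t),t):t\in I\}$.

By (\ref{cone}), the critical points of $\phi$ are exactly the zeros
of~$\phi_z$. Let $C_t$ be the set of those in $D\times\{t\}$. At any point $q$
of the cylinder, let $j=j(q)$ be the order of $\phi$ and write the symbol as
$\ell^j$, where $\ell=\alpha z+\beta\bar z+\theta t$. The lowest order terms of
(\ref{cone}) at $q$ give $|\beta|+|\theta|\leq\frac12|\alpha|$. Hence
$\alpha\neq0$ and $z\mapsto\alpha z+\beta\bar z$ is an orientation-preserving
isomorphism. The leading terms of $\phi-\phi(q)$ and $\phi_z$ at $q$ are
$\ell^j$ and $j\alpha\ell^{j-1}$. So, on the slice through $q$, the function
$\phi-\phi(q)$ has an isolated zero of index $j$ at $q$ and, if $j\geq2$, then
$\phi_z$ has an isolated zero of index $j-1$. Consequently, for each $t\in I$,
\begin{equation}\label{count}
\sum_{q\in C_t}(j(q)-1)=k-1\qquad\mbox{and}\qquad
\sum_{q\in D\times\{t\},\ \phi(q)=0}j(q)=k.
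\end{equation}
In particular, $C_t$ is finite and non-empty.

Next we show that $\phi$ vanishes on~$C_t$. Consider
$$\chi(t)=\max_{q\in C_t}|\phi(q)|^2.$$
This function is upper semicontinuous because the critical set is closed. It is
lower semicontinuous because a zero of $\phi_z$ with non-zero index persists in
nearby slices. Every value of $\chi$ is a critical value of the smooth
real-valued function $|\phi|^2$. By Sard's theorem, the interval $\chi(I)$ has
measure zero and so is a point. As $\chi(0)=0$, it follows that $\chi\equiv0$.

Now (\ref{count}) gives
$$k\geq\sum_{q\in C_t}j(q)=k-1+\#C_t.$$
Therefore $C_t$ is a single point, of order~$k$. At this point
$\partial_z^{k-1}\phi$ vanishes, so it is $(\zeta(t),t)$. The critical set is
thus~$\Gamma$.
\end{proof}

\section{The normal form: the three-dimensional case}\label{sec:normal}
\begin{thm}\label{three}
Let $\phi:M^3\to N^2$ be a non-constant semiconformal mapping, let $p\in M$, and
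let $w$ be an isothermal coordinate on $N$ centred at $\phi(p)$. Then there is
a smooth complex-valued semiconformal submersion $\psi$, defined near $p$, with
$$w\circ\phi=\psi^k,$$
where $k$ is the order of $\phi$ at~$p$.
\end{thm}
\begin{proof}
We may suppose that $k\geq2$ and write $\phi$ for $w\circ\phi$. Let $\Gamma$ be
the curve of Theorem~\ref{curve}. We now take $(z,t)$ to be Fermi coordinates
along~$\Gamma$. Then $\Gamma=\{z=0\}$ and, for any function $v$,
\begin{equation}\label{fermi}
\gamma^{ij}v_iv_j=4v_zv_{\bar z}+v_t{}^2+e^{ij}v_iv_j,
\end{equation}
where the $e^{ij}$ are smooth and vanish on~$\Gamma$.

Expand in powers of $z$ and $\bar z$, with coefficients that are smooth
functions of $t$, and let degree mean total degree in $z$ and~$\bar z$. By
Theorem~\ref{curve}, the series $\hat\phi$ of $\phi$ begins with a term $\Phi$
of degree $k$, which is non-zero for each~$t$. The part of (\ref{null}) of
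degree $2k-2$ reads $\Phi_z\Phi_{\bar z}=0$. After interchanging $z$ and
$\bar z$ if necessary, and shortening $\Gamma$, we have $\Phi=(c(t)z)^k$ with
$c$ smooth and nowhere zero.

We first extract a formal root. Consider the ring of formal series
$\sum_{j\geq j_0}v^{(j)}$ in which $v^{(j)}$ is a finite sum of terms
\begin{equation}\label{terms}
b(t)\,z^{j-i}\bar z^i\qquad\mbox{with }i\geq0.
\end{equation}
Negative powers of $z$ are allowed, but not of~$\bar z$. This ring is closed
under $\partial_z$, $\partial_{\bar z}$, and~$\partial_t$. In it we may write
$\hat\phi=(cz)^k(1+E)$, where $E$ has only terms of positive degree. The
binomial series provides an invertible element
$$\hat\psi=cz(1+E)^{1/k}=cz+\psi^{(2)}+\psi^{(3)}+\cdots$$
with $\hat\psi^k=\hat\phi$. Dividing (\ref{null}) by $k^2\hat\psi^{2k-2}$, we
find that $\gamma^{ij}\hat\psi_i\hat\psi_j=0$.

We claim that each $\psi^{(j)}$ is a polynomial in $z$ and~$\bar z$. This is so
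for $\psi^{(1)}=cz$. For $j\geq2$, it follows from (\ref{fermi}) that the part
of degree $j-1$ in $\gamma^{ab}\hat\psi_a\hat\psi_b$ is
$$4c\,\partial_{\bar z}\psi^{(j)}
+\mbox{terms involving only }\psi^{(1)},\dots,\psi^{(j-1)}
\mbox{ and the metric}.$$
By induction, $\partial_{\bar z}\psi^{(j)}$ is a polynomial. But
$\partial_{\bar z}$ takes (\ref{terms}) to $i\,b(t)z^{j-i}\bar z^{i-1}$, so all
the coefficients with $i>j$ must vanish. This proves the claim.

By Borel's lemma, there is a smooth function $\psi_0$ near $p$ whose Taylor
series along $\Gamma$ is~$\hat\psi$. Then $\phi-\psi_0{}^k$ vanishes to infinite
order along $\Gamma$, whereas $|\psi_0|$ is bounded below by a positive multiple
of~$|z|$. Hence $\phi/\psi_0{}^k$ extends smoothly across $\Gamma$ with
value~$1$. Using the principal root, set
$$\psi=\psi_0\big(\phi/\psi_0{}^k\big)^{1/k}.$$
This is smooth and $\psi^k=\phi$. It is a submersion near $p$, because
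$d\psi=c\,dz$ on~$\Gamma$. It satisfies (\ref{null}) off $\Gamma$ because
$\phi$ does, and on $\Gamma$ by continuity.
\end{proof}

\begin{cor}
Let $f$ be a non-constant smooth function on a Riemannian $3$-manifold, with a
smooth conjugate~$g$. Then the critical set of $f$ is either empty or a smooth
one-dimensional submanifold, on which $f$ and $g$ are locally constant. In
particular, there are no isolated critical points.
\end{cor}
\begin{proof}
The functions $f$ and $f+ig$ have the same critical points, and
Theorem~\ref{three} applies to the latter.
\end{proof}

There is also a global consequence. For harmonic morphisms it is due to Baird
and Wood~\cite{seifert}.
\begin{cor}\label{seifertcor}
The connected components of the fibres of a non-constant semiconformal mapping
$\phi:M^3\to N^2$, including the critical ones, form a smooth conformal
foliation of~$M$. If $M$ is compact, this is a Seifert fibration. Thus, on a
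closed $3$-manifold that is not Seifert fibred, every semiconformal mapping to
a surface is constant, whatever the metric.
\end{cor}
\begin{proof}
In local coordinates $(\psi,t)$, the components of the fibres of $\psi^k$ are
the fibres of the semiconformal submersion~$\psi$. This gives the foliation. If
$M$ is compact, the fibres of $\phi$ are compact one-dimensional submanifolds,
so the leaves are circles. The holonomy of the leaf through $\psi=0$ is a germ
of diffeomorphism of $\C$ preserving $\psi^k$, and so is multiplication by a
$k$th root of unity. By Reeb's stability theorem, each leaf has a neighbourhood
that is a standard fibred solid torus.
\end{proof}

\section{One-dimensional fibres in higher dimensions}\label{sec:higher}
\begin{thm}\label{classification}
Let $p$ be a critical point of a non-constant semiconformal mapping
$\phi:M^{n+1}\to N^n$, with $n\geq2$. Then $n=2$ or $n=3$. In suitable smooth
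coordinates centred at $p$ and $\phi(p)$, the mapping is
$$(z,t)\mapsto z^k\enskip(k\geq2)\qquad\mbox{or}\qquad
(z,w)\mapsto(|z|^2-|w|^2,\,2z\bar w),$$
respectively.
\end{thm}
\begin{proof}
Corollary~\ref{orderbound} excludes $n\geq4$ and Theorem~\ref{three} deals with
$n=2$. Let $n=3$. By Corollary~\ref{orderbound}, the symbol at $p$ is
quadratic. By Lemma~\ref{polyfour}, after scaling $h$ by a constant we may
choose normal coordinates in which $\phi=H+O(|x|^3)$, with $H$ as
in~(\ref{hopf}). The Euclidean gradients of its components satisfy
\begin{equation}\label{hopfgrad}
\langle\nabla H^a,\nabla H^b\rangle=4|x|^2\delta^{ab}.
\end{equation}
Let $S$ be the linear vector field generating the circle action
$(z,w)\mapsto(e^{i\theta}z,e^{i\theta}w)$. The invariant polynomials for this
action are generated by $|x|^2$ and the components of~$H$. We shall first
reduce the Taylor series of $\phi$ to $H$ and then remove the remainder.

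We begin by finding a formal vector field $W=S+O(|x|^2)$ with $W\phi=0$. The
vector field
$$V^i=\epsilon^{ijkl}\,\partial_j\phi^1\,\partial_k\phi^2\,\partial_l\phi^3,$$
whose components are the maximal minors of the Jacobian matrix,
annihilates~$\phi$. Its cubic term is parallel to $S$ and, by (\ref{hopfgrad}),
has length $8|x|^3$, so it is $\pm8|x|^2S$. The Taylor series $\Lambda$ of the
smooth function $\lambda^2$ begins with the irreducible quadratic $4|x|^2$.
Hence $\Lambda$ is irreducible, and therefore prime, in $\C[[x]]$. Over the
field of fractions of $\C[[x]]/(\Lambda)$, the form $\gamma^{ij}$ is
non-degenerate, and (\ref{definition}) says that the three covectors $d\phi^a$
span a totally isotropic subspace. Such a subspace has dimension at most two.
It follows that $\Lambda$ divides the Taylor series of~$V$. The quotient is
real, and a constant multiple of it is the required~$W$.

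By the Poincar\'e--Dulac normal form (see~\cite{arnold}), there is a real formal
change of coordinates, tangent to the identity, after which $[S,W]=0$. On the
space of power series truncated at any given degree, $S$ is semisimple, $W-S$
is nilpotent, and they commute. So $W$ is invertible on each eigenspace of $S$
with non-zero eigenvalue, and $W\phi=0$ implies $S\phi=0$. In the new
coordinates, the Taylor series of $\phi$ is therefore invariant under the
circle action.

Suppose that this series is $H+P+\cdots$, where $P$ is homogeneous and the dots
denote terms of higher degree. Being invariant, $P$ has even degree $2j\geq4$
and, since $|x|^4=|H|^2$, it may be written as
$$P=A(H)+|x|^2B(H)$$
for homogeneous polynomials $A,B:\R^3\to\R^3$ of degrees $j$ and $j-1$. The
vector field $\xi=\frac14\sum_aB^a(H)\nabla H^a$ is equivariant and homogeneous
of degree $2j-1$, and $dH(\xi)=|x|^2B(H)$ by~(\ref{hopfgrad}). Composing with
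$x\mapsto x-\xi(x)$ in the source and $y\mapsto y-A(y)$ in the target removes
$P$, preserves invariance, and introduces only terms of higher degree.
Iterating, we obtain formal changes of coordinates that reduce the series
to~$H$. By Borel's lemma, all our formal changes are realised by smooth ones.
We now have $\phi=H+E$, where $E$ vanishes to infinite order at the origin.

Finally, we use the homotopy method. For $0\leq s\leq1$, let $J_s$ be the
Jacobian matrix of $\phi_s=H+sE$. By (\ref{hopfgrad}), the matrix
$J_sJ_s^{\mathsf T}$ agrees with $4|x|^2\,\mathrm{Id}$ to infinite order at the
origin. Therefore
$$X_s=-J_s^{\mathsf T}(J_sJ_s^{\mathsf T})^{-1}E$$
extends to a vector field near the origin that is smooth in $(s,x)$ and
vanishes at $x=0$. Its flow $\Theta_s$ is defined near the origin for all
$s\in[0,1]$, and
$$\frac{d}{ds}(\phi_s\circ\Theta_s)=(E+J_sX_s)\circ\Theta_s=0.$$
Thus $\phi\circ\Theta_1=H$.
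\end{proof}

Each of the models in Theorem~\ref{classification} is semiconformal for the
Euclidean metrics, so all of them occur.

\appendix
\section{Semiconformal polynomials}\label{polynomials}
We quote the following theorem of Ababou, Baird, and Brossard~\cite{abb}; see
also~\cite[\S5.2]{book}.
\begin{thm}\label{abbthm}
A non-constant semiconformal polynomial mapping $\R^m\to\R^n$ with $n\geq2$ is
harmonic, and its degree $k$ satisfies $k(n-2)\leq m-2$.
\end{thm}

The next lemma follows from this and the Baird--Wood classification of harmonic
morphisms defined on all of $\R^3$ (see~\cite[Chapter~6]{book}). Since
\S\ref{sec:critical} depends on it, we include a direct proof.
\begin{lemma}\label{polythree}
A non-constant semiconformal polynomial $P:\R^3\to\C$ is a polynomial in a
single complex linear form $\ell$, and $\ell^i\ell_i=0$.
\end{lemma}
\begin{proof}
Extend $P$ to $\C^3$, equipped with the complex bilinear inner product. Let $Z$
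be its gradient and $G$ its Hessian. Differentiating $Z\cdot Z=0$ gives $GZ=0$.
Thus $Z$ is constant along its own integral curves, so that $Z(x+sZ(x))=Z(x)$
for all $s\in\C$. The mappings $x\mapsto x\pm sZ(x)$ are therefore mutually
inverse. Hence $\det(\mathrm{Id}+sG)$ never vanishes and $G$ is nilpotent.

Where $Z\neq0$, the symmetric matrix $G$ takes values in the plane $Z^\perp$
and annihilates the line $\C Z\subset Z^\perp$. Being nilpotent, it induces
zero on the one-dimensional quotient, so $G(Z^\perp)\subset\C Z$. This says
that the direction of $Z$ is locally constant along a level surface of~$P$.
Near a regular point $x$, the level surface is thus the plane $x+Z(x)^\perp$,
and the polynomial $P$ is constant on the whole of this plane. Two such planes
carrying different values of $P$ are disjoint and hence parallel. As $P$ takes
infinitely many values at regular points, all of these planes are parallel. So
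$dP$ is everywhere a multiple of one fixed null covector~$\ell$.
\end{proof}

The last lemma is a special case of the classification of quadratic harmonic
morphisms~\cite[Chapter~5]{book}.
\begin{lemma}\label{polyfour}
A non-zero homogeneous quadratic semiconformal mapping $\R^4\to\R^3$ is, after
an orthogonal change of coordinates in $\R^4$, a positive multiple of the Hopf
polynomial.
\end{lemma}
\begin{proof}
Write the components as $x^{\mathsf T}A_ax$ with $A_a$ symmetric. Then
(\ref{definition}) reads $A_aA_b+A_bA_a=2\delta_{ab}B$, where $B=A_1{}^2$ is
non-zero and commutes with each~$A_a$. On an eigenspace of $B$ with eigenvalue
$c^2$, where $c>0$, the $A_a/c$ are three anticommuting symmetric involutions.
They define an orthogonal representation of a Clifford algebra isomorphic to
the $2\times2$ complex matrices. This algebra has just one irreducible real
representation, and it has dimension four. The eigenspace is therefore all of
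$\R^4$, and the triple $A_a/c$ is orthogonally equivalent to that of~$H$.
\end{proof}

\end{document}
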